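\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\Z}{\mathbb{Z}}

\title{Connectivity-preserving circles in locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A circle in the Freudenthal compactification of a locally finite graph is \emph{$k$-removable} if deleting its vertices leaves a $k$-connected graph. Thomassen proved that every finite $(k+3)$-connected graph has a $k$-removable cycle, and Diestel asked whether circles extend this theorem to locally finite graphs. We show that they do not, for any $k\ge 340$. The failure requires a Cantor set of ends: a $(k+3)$-connected locally finite graph with an isolated end always has a $k$-removable finite cycle.
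\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, locally finite graph, and write $|G|$ for its Freudenthal compactification, the space formed by $G$ and its ends. A \emph{circle} of $G$ is a copy of $S^1$ in $|G|$. Finite cycles are circles, but a circle may also pass through ends. Call a circle $C$ \emph{$k$-removable} if $G-V(C)$ is $k$-connected.

Thomassen \cite{T} proved that every finite $(k+3)$-connected graph has a $k$-removable cycle. Read verbatim, this is false for infinite graphs: Aharoni and Thomassen \cite{AT} built locally finite graphs of arbitrarily high connectivity in which every finite cycle separates. Their graphs also defeat the verbatim extension of the tree packing theorem, which is recovered by working in $|G|$, see \cite[Chapter~8]{Diestel}. Diestel \cite{DSurv} asked whether Thomassen's theorem can be recovered in the same way; see also Stein's survey \cite{Stein}.

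\begin{quote}
\emph{If $G$ is locally finite and $(k+3)$-connected, is there a circle $C$ such that $G-V(C)$ is $k$-connected, or at least such that $|G|\setminus C$ cannot be disconnected by deleting fewer than $k$ vertices or ends?}
\end{quote}

For $k=1$ the answer is yes. Bruhn \cite{Bruhn} showed that the induced non-separating circles of a $3$-connected locally finite graph even generate its cycle space. We know of no earlier answer for any $k\ge2$.

In this paper we answer both forms of the question in the negative, and show that only graphs with a Cantor set of ends can be responsible.

\subsection{Graphs with an isolated end}

In Theorem~\ref{thm_isolated} we show that Thomassen's theorem holds verbatim, with a finite cycle, in every locally finite graph with an isolated end. This covers all graphs with at most countably many ends. The proof runs Thomassen's contraction argument near the isolated end, and is given in Section~\ref{sec_2}.

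\subsection{Graphs with a Cantor set of ends}

Our main result is Theorem~\ref{thm_main}. For every $k\ge340$ there is a $(k+3)$-connected graph of bounded degree in which every circle has at least four vertices in some separator of size $k+3$. The remaining vertices of that separator disconnect what the circle leaves behind.

The method comes from the work of Gartside and Pitz \cite{GP} on $n$-circle connected graph-like continua. They build a space by repeatedly uncontracting the vertices of a finite graph, and rule out circles by projecting them to closed trails in finite graphs. They also glue $n+1$ copies of a space along $n$ vertices, so that every circle misses one copy. We use all three devices.

Attaching new pieces to small vertex sets is also the idea behind \cite{AT}. On its own it only spoils finite cycles, since a circle can evade each new piece by taking a shortcut through it. The new ingredient here is a supply of vertices of degree exactly $k+3$, called \emph{ports}. A circle which avoids the ports must contain four neighbours of one of them. A circle which uses them as shortcuts soon uses four that lie in a common small separator.

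Section~\ref{sec_3} sets up the general construction, and Section~\ref{sec_4} contains the examples. Throughout, graphs are simple and locally finite, and
\[\kappa=k+3.\]
A \emph{$\kappa$-cut} is a set of $\kappa$ vertices whose deletion disconnects the graph. In a $\kappa$-connected graph, every vertex of a $\kappa$-cut $S$ has a neighbour in every component left by deleting $S$. For standard facts about ends and circles see \cite[Chapter~8]{Diestel}.

\section{Locally Finite Graphs with an Isolated End}\label{sec_2}

In this section $k\ge1$, and $G$ is an infinite $\kappa$-connected graph. An edge $xy$ of an infinite $\kappa$-connected graph is \emph{contractible} if contracting it preserves $\kappa$-connectedness. If $xy$ is not contractible, then $x$ and $y$ lie in a common $\kappa$-cut. A \emph{reduct} of $G$ is a graph obtained from $G$ by finitely many successive contractions of contractible edges. We identify the ends of a reduct with those of $G$.

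\subsection{Lifting a triangle}

The first lemma is the inductive step of \cite{T}. We include the proof to show that finiteness plays no role in it.

\begin{lemma}\label{lem_lift}
If some reduct of $G$ contains a triangle, then $G$ has a $k$-removable induced finite cycle.
\end{lemma}

\begin{proof}
Call an induced finite cycle \emph{good} if it is $k$-removable and every vertex off the cycle has at most three neighbours on it. A triangle in a reduct is good. Considering a shortest sequence of contractions that produces a triangle, it suffices to prove the following: if $H$ is a triangle-free reduct and $H/xy$ has a good cycle $C$, then $H$ has a good cycle. Let $z$ be the contracted vertex.

Suppose first that $z\notin C$. Then $x$ and $y$ each have at most three neighbours on $C$, so they have degree at least $k$ in $H-V(C)$. As $(H-V(C))/xy$ is $k$-connected, a separator of $H-V(C)$ of size less than $k$ would have to contain one of $x,y$ and isolate the other. This is impossible, so $C$ is good in $H$.

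Now suppose that $z\in C$. No vertex of $H$ is adjacent to both $x$ and $y$. If one neighbour of $z$ on $C$ is adjacent to $x$ and the other to $y$, replace $z$ by the edge $xy$. This gives a good cycle with the same complement. If both are adjacent to $x$, say, replace $z$ by $x$. The complement gains the vertex $y$, whose only neighbour on the new cycle is $x$. Again the new cycle is good.
\end{proof}

\subsection{Cuts containing an edge}

The next two lemmas use a standard argument on crossing cuts, compare \cite{Mader}. The \emph{sides} of a $\kappa$-cut $S$ are two non-empty unions of components, $D$ and $\bar D$, which partition the vertices outside $S$. If there are more than two components, we specify how they are grouped.

\begin{lemma}\label{lem_cross}
Let $S$ and $S'$ be $\kappa$-cuts of a $\kappa$-connected graph, with sides $D,\bar D$ and $D',\bar D'$. If $D\cap D'$ and $\bar D\cap\bar D'$ are non-empty, then the neighbourhood of $D\cap D'$ is the $\kappa$-cut
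$T=(S\cap D')\cup(S\cap S')\cup(S'\cap D)$.
\end{lemma}

\begin{proof}
Put $\bar T=(S\cap\bar D')\cup(S\cap S')\cup(S'\cap\bar D)$. The neighbourhoods of $D\cap D'$ and $\bar D\cap\bar D'$ are separators, contained in $T$ and $\bar T$ respectively. Both have at least $\kappa$ vertices, while $|T|+|\bar T|=2\kappa$.
\end{proof}

\begin{lemma}\label{lem_infinite}
Suppose that no reduct of $G$ contains a triangle. If $H$ is a reduct and $S$ is a $\kappa$-cut of $H$ containing two adjacent vertices, then all components of $H-S$ are infinite.
\end{lemma}

\begin{proof}
First note that every component $D$ of $H-S$ contains an edge $xy$, since a one-vertex component would lie in a triangle. The neighbourhoods of $x$ and $y$ are disjoint subsets of $D\cup S$. Hence $|D|\ge\kappa$.

If the lemma fails, choose $H$, $S$ and a finite component $D$ with $|D|$ minimal, and let $xy$ be an edge of $D$. By minimality $xy$ is not contractible, so $x$ and $y$ lie in a $\kappa$-cut $S'$. Let $D,\bar D$ be sides of $S$, and let $D',\bar D'$ be sides of $S'$. All four have at least $\kappa$ vertices.

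No side of one cut is contained in the other cut. Indeed, if $D'\subseteq S$, say, then $D'=S$. But then $H-S$ is the subgraph induced by $S'\cup\bar D'$, which is connected.

So each side of one cut meets a side of the other. After exchanging $D'$ and $\bar D'$ if necessary, it follows that $D\cap D'$ and $\bar D\cap\bar D'$ are non-empty. By Lemma~\ref{lem_cross}, the neighbourhood of $D\cap D'$ is a $\kappa$-cut containing $x$ and $y$. As $D\cap D'$ is smaller than $D$, this contradicts minimality.
\end{proof}

\subsection{Isolated ends}

An end $\omega$ is \emph{isolated} if there is a finite vertex set $F$ such that $\omega$ is the only end of some component of $G-F$.

\begin{theorem}\label{thm_isolated}
Every $(k+3)$-connected locally finite graph with an isolated end has a $k$-removable induced finite cycle.
\end{theorem}

\begin{proof}
Let $\omega$ be the only end of the component $A$ of $G-F$, where $F$ is finite. By Lemma~\ref{lem_lift} we may assume, for a contradiction, that no reduct of $G$ contains a triangle.

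\smallskip
\textbf{Claim 1:} \emph{There are a reduct $H$, a $\kappa$-cut $S$ of $H$, and a component $D$ of $H-S$ whose only end is $\omega$.}

If finitely many vertices are deleted from $G$, every infinite component contains a cycle, as otherwise $G$ would have a cut vertex. So there are cycles $C_n$ in $A$ whose distance from $F$ tends to infinity. Contract contractible edges of $C_n$ for as long as possible. Since no triangle appears, the image of $C_n$ remains a cycle. We end with a reduct $H_n$ and a $\kappa$-cut $S_n$ containing two consecutive vertices of this cycle. By Lemma~\ref{lem_infinite}, all components of $H_n-S_n$ are infinite.

If the claim fails, then two components of $H_n-S_n$ each contain an end other than $\omega$, and hence a vertex outside $A$. Each of them also contains a neighbour of the contracted cycle. For large $n$ they therefore contain paths $P_n$ and $Q_n$, respectively, which start in $F$, continue in $A$, avoid the cycle, and end in a neighbour of it. These are paths of $G$, and their lengths tend to infinity.

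Passing to a subsequence, $P_n$ and $Q_n$ converge to disjoint rays $P$ and $Q$. Both belong to $\omega$, so $G$ contains $\kappa+1$ disjoint $P$--$Q$ paths. For large $n$ these paths avoid $C_n$ and join $P_n$ to $Q_n$. One of them also avoids $S_n$, a contradiction. This proves Claim~1.

\smallskip
By Menger's theorem and K\H{o}nig's lemma, $H$ contains $\kappa$ disjoint rays which start in $S$ and otherwise lie in $D$. They all belong to $\omega$. Call an edge a \emph{rung} if its endvertices lie on two different rays of this family.

\smallskip
\textbf{Claim 2:} \emph{Every edge of $D$ which is not a rung is contractible.}

Suppose that both endvertices of an edge $e$ of $D$ lie in a $\kappa$-cut $S'$. Let $D'$ be the component of $H-S'$ containing $\omega$, and let $\bar D$ and $\bar D'$ be the other sides of $S$ and $S'$. By Lemma~\ref{lem_infinite}, $\bar D'$ contains an end. This end differs from $\omega$, so it lies in $\bar D$. Thus $D\cap D'$ and $\bar D\cap\bar D'$ are non-empty.

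By Lemma~\ref{lem_cross}, the neighbourhood $T$ of $D\cap D'$ has $\kappa$ vertices, including both endvertices of $e$. Each of our $\kappa$ rays starts outside $D\cap D'$ and has a tail in it. So $T$ consists of one vertex from each ray, and $e$ is a rung. This proves Claim~2.

\smallskip
Since the rays belong to the same end, some two of them are joined by two disjoint paths in $D$ which otherwise avoid all the rays. These paths and two segments of the rays form a cycle in $D$. Only a connecting path of length one contributes a rung, so the cycle has at most two rungs.

While the cycle has length at least four, contract one of its edges that is not a rung. By Claim~2 the result is a reduct. The properties of $S$, $D$ and the rays persist, as does the form of the cycle, except that the two segments may become trivial. Eventually we obtain a triangle, a contradiction.
\end{proof}

The end space of $G$ is compact, metrizable and zero-dimensional. Together with Thomassen's theorem for finite graphs, this gives the following.

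\begin{cor}
If a $(k+3)$-connected locally finite graph has no $k$-removable finite cycle, then its end space is a Cantor set. \qed
\end{cor}

\section{Graphs Built by Uncontraction}\label{sec_3}

We now describe how a finite graph generates an infinite one, and how circles of the infinite graph can be studied in finite quotients.

\subsection{Templates}

A \emph{template} is a finite graph $N$, together with $\kappa$ distinguished vertices, the \emph{anchors}, and a non-empty family of $\kappa$-element vertex sets, the \emph{sockets}. We require that $N$ has a connected subgraph, its \emph{core}, such that
\begin{itemize}
\item the core contains all anchors and meets every socket, and
\item every vertex outside the core lies in a socket.
\end{itemize}

Given a template, let $G_0$ consist of $\kappa$ isolated vertices, regarded as a socket. Obtain $G_{n+1}$ from $G_n$ as follows. For every socket $X$ that first appeared in $G_n$, add $\kappa+1$ new copies of $N$, and join the anchors of each copy to $X$ by a perfect matching. Put $G(N)=\bigcup_n G_n$. This graph has bounded degree.

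The \emph{branch} of a copy of $N$ is the subgraph induced by this copy and all copies descending from it. If the copy was joined to $X$, we say that its branch is \emph{attached at} $X$. The only edges leaving a branch are the $\kappa$ matching edges at its anchors.

\begin{lemma}\label{lem_branch}
\textnormal{(a)} Every branch of $G(N)$ is connected.

\textnormal{(b)} If $S$ is a set of at most $\kappa$ vertices, then for every socket $X$ the set $X\setminus S$ lies in one component of $G(N)-S$.

\textnormal{(c)} If $C$ is a circle of $G(N)$, then at every socket some branch is attached which contains no vertex of $C$.
\end{lemma}

\begin{proof}
(a) The core of a copy meets each of its sockets, so it is adjacent to the core of every copy joined to such a socket. Thus the cores within a branch induce a connected graph. Every other vertex of the branch lies in a socket, and so is adjacent to an anchor in the branch.

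(b) One of the $\kappa+1$ branches attached at $X$ avoids $S$. It is connected, and every vertex of $X$ has a neighbour in it.

(c) The $\kappa+1$ branches attached at $X$ are components of $G(N)-X$. The space $C\setminus X$ has at most $\kappa$ components, and each contains vertices of at most one component of $G(N)-X$.
\end{proof}

To see this as a construction in the sense of \cite{GP}, contract each branch of $G(N)-G_n$ to a vertex. This gives a finite graph $M_n$, where $M_0=K_{\kappa,\kappa+1}$. The graph $M_{n+1}$ arises from $M_n$ by uncontracting each of these vertices of degree $\kappa$, always by the same rule, and $|G(N)|$ is the inverse limit of the $M_n$.

\subsection{Projecting circles}

Fix one copy of the template in $G(N)$, and denote it again by $N$. Let $N^+$ be the finite graph obtained by contracting each branch attached at a socket of $N$ to a vertex, and identifying all vertices outside the branch of $N$ to a single vertex $\infty$.

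\begin{lemma}\label{lem_project}
Let $C$ be a circle of $G(N)$ which contains a vertex of $N$. Then $C$ projects to a closed trail in $N^+$, whose vertices and edges in $N$ are precisely those of $C$. If $C$ also has a vertex outside the branch of $N$, then the trail passes through $\infty$.
\end{lemma}

\begin{proof}
Each identified vertex set is left by only finitely many edges. So the quotient map extends to a continuous map from $|G(N)|$ onto $N^+$, which is injective on the interiors of the edges of $N^+$. Going once around $C$, we traverse each of these finitely many edges at most once. Between two consecutive traversals the image stays at a single vertex.
\end{proof}

\section{The Examples}\label{sec_4}

Fix $k\ge340$. Choose $q\in\{16,17\}$ with $q\equiv\kappa \pmod 2$, and put
\[
m=\frac{\kappa-q}{2},\qquad d=\kappa-1-4\lceil m/2\rceil .
\]
Then $2m+q=\kappa$, $m>q$, and $13\le d\le16$. Our template will be a ring of identical finite graphs, called rotors.

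\subsection{Rotors}

The vertex set of a \emph{rotor} is the disjoint union of the following sets:
\begin{itemize}
\item for each $t\in\Z_{10d}$, a \emph{level} $L_t$ of $m$ vertices and a set $W_t$ of $q$ vertices;
\item for each $i\in\{0,\dots,9\}$, a set $Z_i$ of $q$ \emph{ports}.
\end{itemize}
Its sockets are the sets
\[
X_t=L_t\cup W_t\cup L_{t+1}\qquad(t\in\Z_{10d}).
\]
They are arranged in a ring, and cover all vertices except the ports.

\emph{Zone $i$} consists of $Z_i$, the sets $W_{di},\dots,W_{di+d-1}$, and the levels $L_{di+1},\dots,L_{di+d-1}$. The four levels $L_{di+1},\dots,L_{di+4}$ are the \emph{guarded} levels of zone $i$. A rotor has three kinds of edges.
\begin{itemize}
\item[(R1)] For every $W_t$ in zone $i$, there is a perfect matching between $Z_i$ and $W_t$.
\item[(R2)] Cover each guarded level $L_{di+j}$ by two subsets $H_j^0$ and $H_j^1$ of size $\lceil m/2\rceil$. Label the ports in $Z_i$ by elements of $\{0,1\}^4$, using every label. A port with label $\varepsilon$ is joined to all of $H_1^{\varepsilon_1}\cup H_2^{\varepsilon_2}\cup H_3^{\varepsilon_3}\cup H_4^{\varepsilon_4}$.
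\item[(R3)] For $i=1,\dots,9$ there is one edge between $W_{di-1}$ and $W_{di}$.
\end{itemize}

By the choice of $d$, every port has degree $\kappa-1$ in its rotor. The purpose of (R2) is the following property.
\begin{itemize}
\item[$(\star)$] \emph{If one vertex is chosen from each guarded level of zone $i$, then some port in $Z_i$ is adjacent to all four.}
\end{itemize}

Let $B_i$ be the subgraph formed by the edges (R1) and (R2) in zone $i$. Two ports whose labels agree in some coordinate have a common neighbour, so $B_i$ is connected.

\subsection{The template}

Take $3\kappa$ disjoint rotors $R_a$, for $a\in\Z_{3\kappa}$. Call $R_a$ \emph{anchored} if $3$ divides $a$, and \emph{ordinary} otherwise. In each anchored rotor choose one vertex of $W_0$ as an anchor.

Join each rotor $R=R_a$ to the next one, $R'=R_{a+1}$, by a matching of size $b$. Here $b=\lfloor\kappa/2\rfloor$ if both rotors are ordinary, and $b=\lceil\kappa/2\rceil$ otherwise. We call this matching a \emph{bundle}, and its edges \emph{links}. It consists of:
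\begin{itemize}
\item[(L1)] an edge from each port in zones $0,\dots,4$ of $R$ to the level $L_{7d+5}$ of $R'$;
\item[(L2)] an edge from each port in zones $5,\dots,9$ of $R'$ to the level $L_{2d+5}$ of $R$;
\item[(L3)] one edge between the set $W_{2d}$ of $R$ and the set $W_{7d}$ of $R'$;
\item[(L4)] $b-10q-1$ edges between the level $L_{2d+5}$ of $R$ and the level $L_{7d+5}$ of $R'$.
\end{itemize}
Such a matching exists because $10q+1\le b$ and $b-5q-1\le m$.

Every link of this bundle has one endvertex in zones $0,\dots,4$ of $R$ and the other in zones $5,\dots,9$ of $R'$. In particular, no two links of $N$ share an endvertex. Moreover:
\begin{itemize}
\item[$(\star\star)$] \emph{Every link between $R$ and $R'$ has an endvertex in zone $2$ of $R$ or in zone $7$ of $R'$.}
\end{itemize}

Let $N$ be the resulting graph, with the sockets of all its rotors. The graphs $B_i$ of all rotors, together with the edges (R3) and (L3), form a connected subgraph. It contains every vertex except those in unguarded levels, so it is a core, and $N$ is a template.

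From now on $G=G(N)$. A port lies in no socket, is not an anchor, and is incident with exactly one link. So \emph{every port has degree exactly $\kappa$ in $G$}, and all its neighbours lie in sockets.

\begin{lemma}\label{lem_cycles}
Every cycle of $N$ either lies in one of the graphs $B_i$, or contains a link from every bundle.
\end{lemma}

\begin{proof}
The vertices in unguarded levels have degree at most one in $N$. Delete them, and contract each $B_i$ to a vertex. Every rotor becomes a path, and consecutive rotors are joined only by their edge (L3). The resulting graph has exactly one cycle, and this cycle contains all the edges (L3). A cycle of $N$ that is not contained in any $B_i$ projects to a non-trivial closed trail, and hence onto this cycle.
\end{proof}

\subsection{Connectivity}

\begin{prop}\label{prop_conn}
The graph $G$ is $\kappa$-connected.
\end{prop}

\begin{proof}
Let $S$ be a set of fewer than $\kappa$ vertices. By Lemma~\ref{lem_branch}(b), each socket $X$ determines a component $[X]$ of $G-S$, the one containing $X\setminus S$. Every component has this form, since a port outside $S$ has a neighbour outside $S$. So it suffices to consider a copy $N$ joined to a socket $X^*$, and show that $[X]=[X^*]$ for all sockets $X$ of $N$.

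Call a level \emph{lost} if it is contained in $S$. In any rotor, $[X_{t-1}]=[X_t]$ unless $L_t$ is lost. The sockets of a rotor form a ring, so they all determine the same component if at most one of its levels is lost.

Turn each link into a path between two sockets: if one of its endvertices is a port in zone $i$, add the edge from this port to $W_{di+1}$. Call these paths, and the $\kappa$ edges between the anchors and $X^*$, \emph{connectors}. The connectors are pairwise disjoint.

\smallskip
\textbf{Case 1:} \emph{No rotor of $N$ has two lost levels.}

Consider the multigraph whose vertices are $X^*$ and the rotors, and whose edges are the connectors. As $S$ meets fewer than $\kappa$ connectors, it suffices to show that this multigraph is $\kappa$-edge-connected. Let $U$ be a non-empty set of rotors.
\begin{itemize}
\item If $U$ contains all rotors, then $\kappa$ edges join it to $X^*$.
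\item If $U$ contains an anchored rotor, but not all rotors, then it is left by two bundles and an edge to $X^*$. These are at least $2\lfloor\kappa/2\rfloor+1\ge\kappa$ edges.
\item If $U$ contains only ordinary rotors, then it is left by two bundles, at least one of which has size $\lceil\kappa/2\rceil$. These are at least $\kappa$ edges.
\end{itemize}

\smallskip
\textbf{Case 2:} \emph{Some rotor $R$ of $N$ has two lost levels.}

Then $S$ has at most $\kappa-1-2m=q-1$ vertices outside these two levels. In particular, no other level is lost. Every bundle not incident with $R$ has a connector avoiding $S$. So does the set of edges joining $X^*$ to the anchors outside $R$. Hence $[X]=[X^*]$ for all sockets $X$ in rotors other than $R$.

Finally, consider a socket $X_t$ of $R$, with $W_t$ in zone $i$. The edges between $W_t$ and $Z_i$, followed by the links at $Z_i$, form $q$ disjoint paths from $X_t$ to a level of a neighbouring rotor. They avoid the levels of $R$, so one of them avoids $S$. Hence $[X_t]=[X^*]$.
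\end{proof}

\subsection{No circle is removable}

\begin{theorem}\label{thm_main}
For every $k\ge340$ there is a $(k+3)$-connected graph $G$ of bounded degree with the following property. For every circle $C$ of $G$ there is a set of fewer than $k$ vertices outside $C$ whose deletion disconnects both $G-V(C)$ and $|G|\setminus C$. In particular, $G$ has no $k$-removable circle.
\end{theorem}

\begin{proof}
Let $G$ be the graph constructed above, which is $(k+3)$-connected by Proposition~\ref{prop_conn}. Fix a circle $C$. Call a set $T$ of $\kappa$ vertices \emph{tight} if some two vertices outside $C$ lie in different components of $G-T$. Such vertices also lie in different components of $|G|\setminus T$. So if a tight set $T$ has at least four vertices on $C$, then $T\setminus C$ is the set we seek. Assume, for a contradiction, that
\begin{equation}\tag{$\dagger$}
\text{every tight set has at most three vertices on $C$.}
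\end{equation}

By Lemma~\ref{lem_branch}(c), at every socket some branch is attached which avoids $C$. Hence the following subsets of a copy $N$ are tight.
\begin{itemize}
\item[(T1)] \emph{The neighbourhood of a port $z\notin C$.} It separates $z$ from all branches attached at sockets of $N$.
\item[(T2)] \emph{The set of endvertices of links in an ordinary rotor.} It has $\lceil\kappa/2\rceil+\lfloor\kappa/2\rfloor=\kappa$ vertices. As the rotor has no anchor, this set separates the branches attached to the rotor from those attached to other rotors.
\item[(T3)] \emph{The set $L_s\cup L_t\cup Z_i$, for guarded levels $L_s,L_t$ of zone $i$ with $s<t$.} It has $2m+q=\kappa$ vertices. It contains all outside neighbours of the union of $W_s,\dots,W_{t-1}$, $L_{s+1},\dots,L_{t-1}$ and the branches attached at $X_s,\dots,X_{t-1}$. So it separates these branches from those attached at the other sockets of $N$.
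\end{itemize}

\smallskip
\textbf{Claim 1:} \emph{If $C$ contains no port from some zone of a rotor, then it misses one of the guarded levels of that zone.}

Otherwise, by $(\star)$, some port outside $C$ has four neighbours on $C$. This contradicts $(\dagger)$ for (T1).

\smallskip
\textbf{Claim 2:} \emph{Let $R=R_a$ and $R'=R_{a+1}$ be consecutive ordinary rotors in a copy $N$. Then $C$ does not contain links from all three bundles incident with $R$ or $R'$.}

Suppose that it does. Let $e$ be a link on $C$ between $R$ and $R'$. By $(\star\star)$, $e$ has an endvertex $v$ in zone $2$ of $R$ or in zone $7$ of $R'$. We treat the first case. The argument for the second is the same, with $R'$ in place of $R$ and all zone numbers shifted by $5$ modulo $10$.

Let $\tau$ be the closed trail in $N^+$ given by Lemma~\ref{lem_project}. Let $R^+$ be the subgraph of $N^+$ formed by $R$ and the contracted branches attached at its sockets. The edges leaving $R^+$ are exactly the links at $R$. The trail $\tau$ uses an even number of them, and at most three by $(\dagger)$ for (T2). So it uses exactly two, namely $e$ and a link from the other bundle at $R$. The latter has an endvertex $u$ in one of the zones $5,\dots,9$ of $R$. Thus $\tau$ contains a $u$--$v$ trail within $R^+$.

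Every port is an endvertex of a link, as are $u$ and $v$. So, again by $(\dagger)$ for (T2), $C$ contains at most one port from the zones $0,1,3,4$ of $R$. Choose $i\in\{0,1\}$ and $j\in\{3,4\}$ such that $C$ avoids $Z_i$ and $Z_j$. By Claim~1 there are guarded levels $L_s$ in zone $i$ and $L_t$ in zone $j$ which $C$ avoids as well.

Let $U$ be the vertex set in $R^+$ consisting of
\[
W_s,\dots,W_{t-1},\qquad L_{s+1},\dots,L_{t-1},\qquad Z_{i+1},\dots,Z_{j-1},
\]
and the contracted branches attached at $X_s,\dots,X_{t-1}$. No edge (R3) leaves $U$, because $di<s<di+d-1$ and $dj<t<dj+d-1$. Hence all neighbours of $U$ in $R^+$ lie in $Z_i\cup Z_j\cup L_s\cup L_t$, which $\tau$ avoids. But $v\in U$ and $u\notin U$. This contradicts the existence of the $u$--$v$ trail, and proves Claim~2.

\smallskip
\textbf{Claim 3:} \emph{The circle $C$ is a finite cycle within a single copy of the template.}

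We first show that $C$ cannot have vertices both inside and outside the branch of a copy $N$. If it does, then it uses an edge leaving the branch, and so contains an anchor of $N$. By Lemma~\ref{lem_project}, its projection to $N^+$ passes through $\infty$. The projection therefore contains a trail in $N^+-\infty$ between two different anchors. This trail runs along the ring of rotors from one anchored rotor to another. So it uses all three bundles between some two consecutive anchored rotors, contrary to Claim~2.

Every circle is the closure of the union of its edges. As $G_0$ has no edges, $C$ has a vertex in some copy $N$. By the previous paragraph, $C$ has no vertex outside the branch of $N$, and none in a branch attached at a socket of $N$. So all its vertices lie in $N$, which proves Claim~3.

\smallskip
By Claim~2, the cycle $C$ does not contain a link from every bundle of $N$. By Lemma~\ref{lem_cycles} it therefore lies in the graph $B_i$ of some rotor. The vertices of the sets $W_t$ have degree one in $B_i$, so $C$ alternates between $Z_i$ and the guarded levels of zone $i$. In particular it contains two ports from $Z_i$, and two vertices from $L_s\cup L_t$ for some guarded levels with $s<t$. These are four vertices in the tight set (T3), the final contradiction to $(\dagger)$.
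\end{proof}

We have not tried to optimize the bound $340$, and the question remains open for $2\le k<340$. Our graphs contain cycles of length four, whose deletion lowers the connectivity by at most four. So they do not rule out a version of Thomassen's theorem under a slightly stronger hypothesis.

\begin{prob}
Does every $(k+4)$-connected locally finite graph have a $k$-removable circle? If not, does some connectivity $f(k)$ suffice?
\end{prob}

\end{document}
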